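\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{ass}{Assumption}

\renewcommand{\L}{\mathcal L}
\renewcommand{\H}{\mathcal H_\pi}
\renewcommand{\P}{\mathcal P}
\renewcommand{\d}{\mathsf d}
\renewcommand{\S}{\mathsf S}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\tP}{\tilde P}
\newcommand{\I}{\mathcal I_\pi}
\newcommand{\A}{\mathcal A}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathsf D}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\rd}{\mathrm d}
\newcommand{\EVI}{\mathsf{EVI}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
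\newcommand{\Vol}{\operatorname{Vol}}
\numberwithin{equation}{section}

\begin{document}
\title{Gradient flow structure and sharp dissipation\\ for Kimura equations with any number of alleles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Kimura diffusion with any number of alleles, conditioned on the survival of all of them, is an $\EVI$ gradient flow in the Wasserstein-Shahshahani space if and only if selection derives from a potential.
The two-allele case is due to Casteras and Monsaingeon, whose long-time results require a sign condition on the modulus of convexity $\lambda$.
We remove this condition and reach the optimal rate: the convexity of the entropy improves along the flow, from $\lambda$ to the spectral gap $\gamma$, and $\gamma>\lambda$ always.
For every $p\in[1,\infty]$ we determine the exact asymptotics $\kappa_pe^{-\gamma t}$ of the Lipschitz constant of the flow in the $p$-Wasserstein distance.
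We also prove that the unconditioned equation is not the gradient flow of any functional in this geometry.
\end{abstract}

\tableofcontents

\section{Introduction}

The Kimura equation
\begin{equation}\label{eq:Kimura}
\partial_tp=\sum_{i,j=1}^{n-1}\partial^2_{ij}(\theta_{ij}p)-\dive(p\,\theta F),
\qquad \theta_{ij}(x)=x_i(\delta_{ij}-x_j),
\end{equation}
governs the law of the frequencies $x_1,\dots,x_n$ of $n$ alleles in a large population subject to genetic drift and selection \cite{Kimura}.
It is posed on the simplex $\bar E=\{x_i\geq0,\ \sum x_i=1\}$.
The smooth field $F$ describes fitness differences, and we call selection \emph{potential} if $F=-\nabla U$.
This is automatic for $n=2$ but not for $n\geq3$.
Alleles are lost in finite time, so mass leaves the interior $E$ and accumulates on the faces, where the equation degenerates.
We refer to \cite{EM,EP} for the analysis of such operators.

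The natural geometry for \eqref{eq:Kimura} is the Shahshahani metric $g=\theta^{-1}$, together with the quadratic Wasserstein distance $\W$ built on it.
For two alleles, Chalub, Monsaingeon, Ribeiro and Souza \cite{CMRS} found formally that the process conditioned never to be absorbed, or $Q$-process \cite{CV}, is the $\W$-gradient flow of a relative entropy $\H$.
Casteras and Monsaingeon made this rigorous.
Their main result \cite[Theorem 6]{CM} states that, in dimension one, the law of the $Q$-process satisfies the Evolution Variational Inequality $\EVI_\lambda$ for an explicit $\lambda\in\R$.
Hence $\W(q^1_t,q^2_t)\leq e^{-\lambda t}\W(q^1_0,q^2_0)$, and if $\lambda>0$ they obtain a logarithmic Sobolev inequality and exponential convergence.

That proof relies on Sturm-Liouville theory, on an isometry with an interval, and on the flatness of the one-dimensional Wasserstein space.
None of these is available for $n\geq3$.
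The sign condition is also a real restriction: we shall see that $\lambda<0$ for the classical potential $U=\beta x$ once $|\beta|\geq11$.
Finally, it is observed in \cite{CM} that $\lambda=3$ in the neutral model, whereas the spectral gap $\gamma=\lambda_1-\lambda_0$ equals $4$.
Whether $\lambda<\gamma$ holds in general is left open there.

Related results exist outside population genetics.
O\c{c}afrain \cite{Oc} obtains convergence to quasi-stationarity by assuming that a $Q$-process has positive Bakry-\'Emery curvature.
Without positive curvature, Wang \cite{Wang} proves $\W_p$-contraction at rate $Ce^{-ct}$, for some $C,c>0$, for ultracontractive diffusions on manifolds with curvature bounded below.
See \cite{CFG,Mon} for criteria based on variable curvature and on synchronous couplings.
For the Dirichlet distributions that appear in neutral models, logarithmic Sobolev inequalities go back to Stannat \cite{Stannat}.

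\medskip
We work in a class of operators that contains both \eqref{eq:Kimura} and the one-dimensional equations of \cite{CM}, and we prove the following.
\begin{itemize}
\item
For every number of alleles and every smooth potential, the conditioned dynamics $\S_t$ is the $\EVI_\lambda$ flow of $\H$, with a finite and optimal $\lambda$.
Moreover $\lambda<\gamma$, and
$$
\W(\S_tq,\S_tr)\leq e^{-\Lambda(t)}\W(q,r),\qquad \H(\S_tq)\leq e^{-2\Lambda(t)}\H(q),
$$
where $\Lambda(t)>\lambda t$ for all $t>0$ and $\Lambda(t)=\gamma t+\mathcal O(1)$.
A logarithmic Sobolev inequality holds with a constant larger than $\max(\lambda,0)$.
This is Theorem~\ref{theo:main}.
It needs no sign condition, and already for two alleles it improves the estimates of \cite{CM} at every positive time.
\item
The best Lipschitz constant of $\S_t$ for $\W_p$ is $(\kappa_p+o(1))e^{-\gamma t}$, with $\kappa_p$ given by the first eigenspace (Theorem~\ref{theo:exact}).
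In the neutral model $\lambda=n+1$, $\gamma=2n$ and $\kappa_2=\frac12\sqrt{2n+1}$.
\item
Both the conditioning and the potential are necessary.
The unconditioned law is not absolutely continuous for $\W$ on any time interval (Theorem~\ref{theo:notGF}).
If selection is not potential, the conditioned law is not the $\EVI$ flow of any functional, although it still contracts at the spectral rate (Theorem~\ref{theo:nonpot}).
\end{itemize}

There are two main ideas.
First, the $Q$-process is the projection of a nondegenerate diffusion on a \emph{closed} manifold, which for \eqref{eq:Kimura} is the sphere $\mathbb S^{4n-1}$.
Representing neutral Wright-Fisher diffusions with special mutation rates by spherical Brownian motion is a known device \cite{MI,MMU}.
The point here is that conditioning produces exactly such a rate, and that selection is a smooth perturbation on the sphere.
Second, the Hessian of the entropy is at least $\lambda$ everywhere and at least $\gamma$ at equilibrium, and a comparison of densities interpolates between these bounds.
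We insert this information in the Eulerian calculus of Otto-Westdickenberg \cite{OW} and Daneri-Savar\'e \cite{DS}.

\medskip
Section~\ref{sec:not} fixes the setting and deals with the unconditioned equation.
Section~\ref{sec:Q} constructs the closed manifold and the $Q$-process.
Section~\ref{sec:metric} contains the metric tools and the convexity estimate.
The main theorems are stated and proved in Section~\ref{sec:GF}, which ends with examples.

\section{The unconditioned equation is not a gradient flow}
\label{sec:not}

The following assumption holds throughout.

\begin{ass}\label{ass:geom}
We are given an open set $\Omega\subset\R^d$, functions $\rho_1,\dots,\rho_n\in C^\infty(\Omega)$, and a smooth symmetric $2$-tensor $g'$ on $\Omega$.
The set $\bar E=\{x\in\Omega:\rho_i(x)\geq0\text{ for all }i\}$ is nonempty, compact and connected.
For each $x\in\bar E$, writing $I(x)=\{i:\rho_i(x)=0\}$,
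\begin{enumerate}[(i)]
\item the differentials $\rd\rho_i(x)$, $i\in I(x)$, are linearly independent;
\item $g'+\sum_{i\notin I(x)}\rd\rho_i^2/\rho_i$ is positive definite at $x$ on $T_x=\bigcap_{i\in I(x)}\ker\rd\rho_i(x)$.
\end{enumerate}
\end{ass}

On $E=\{\rho_i>0\text{ for all }i\}$ we set
$$
g=g'+\sum_{i=1}^n\frac{\rd\rho_i^2}{\rho_i},\qquad\theta=g^{-1},\qquad\Theta=\det\theta,\qquad\Gamma(f,h)=\nabla f\cdot\theta\nabla h,
$$
and $\Gamma(f)=\Gamma(f,f)$.
Here $\nabla$ and $\dive$ are Euclidean.
Given $F\in C^\infty(\bar E;\R^d)$, the Kimura operator is
\begin{equation}\label{eq:L}
\L f=\Theta\dive(\Theta^{-1}\theta\nabla f)+F\cdot\theta\nabla f .
\end{equation}
This covers the following cases.
\begin{itemize}
\item
On the simplex take $d=n-1$, $\rho_i=x_i$ and $g'=0$.
Then $\theta$ is as in \eqref{eq:Kimura}, $\Theta=x_1\cdots x_n$ and $\sum_j\partial_j(\theta_{ij}/\Theta)=0$.
So \eqref{eq:Kimura} is the forward equation of $\L$.
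Products of simplices, which model several loci, are also allowed.
\item
Let $\theta\in C^\infty([0,1])$ be positive in $(0,1)$ with simple zeros at $0$ and $1$.
Take $\rho_1=x/\theta'(0)$ and $\rho_2=(1-x)/|\theta'(1)|$.
Then $g'=\rd x^2/\theta-\sum\rd\rho_i^2/\rho_i$ is smooth, and $\L f=\theta(f''-U'f')$ is the operator of \cite{CM}.
\end{itemize}

\begin{lem}\label{lem:boundary}
The matrix $\theta$, the fields $\theta\nabla\log\rho_i$, and the function $\Theta/(\rho_1\cdots\rho_n)$ extend smoothly to $\bar E$.
The last one is positive on $\bar E$.
\end{lem}
\begin{proof}
The statement does not depend on the coordinates.
Near $x\in\bar E$ choose coordinates $y$ such that $y_1,\dots,y_k$ are the $\rho_i$ with $i\in I(x)$.
Let $Y=\operatorname{diag}(y_1,\dots,y_k,1,\dots,1)$.
The matrix $M=Yg$ is smooth near $x$.
At $x$ its first $k$ rows are those of the identity, and its lower right block is the form in Assumption~\ref{ass:geom}(ii).
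Hence $\det M>0$ near $x$, and everything follows from $\theta=M^{-1}Y$.
\end{proof}

The Riemannian distance of $g$ extends to a distance $\d$ on $\bar E$, see Lemma~\ref{lem:lift}.
We write $\W_p$ for the associated Wasserstein distances on $\P(\bar E)$, and $\W=\W_2$.
Let $X_t$ be the diffusion generated by $\L$ in $E$, and let $\tau$ be its exit time from $E$.
After time $\tau$ it stays in $\partial E$; how it moves there is irrelevant for us.
Its law is denoted by $p_t\in\P(\bar E)$, and we always assume $p_0(E)>0$.

Section 2 of \cite{CM} explains informally why the natural entropies cannot drive $p_t$.
We show that the obstruction lies in the distance itself.
For a negative result of a different kind, concerning Wentzell boundary conditions, see \cite{BMRR}.

\begin{theo}\label{theo:notGF}
The curve $t\mapsto p_t$ is not absolutely continuous in $(\P(\bar E),\W)$ on any interval $[t_0,t_1]$ with $0<t_0<t_1$.
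In particular it is neither an $\EVI$ solution nor a curve of maximal slope, for any functional.
\end{theo}
\begin{proof}
We use two facts from Theorem~\ref{theo:Q} below: the restriction of $p_t$ to $E$ has a Lebesgue density bounded uniformly in $t\in[t_0,t_1]$, and $p_{t_1}(E)<p_{t_0}(E)$.

Suppose that the curve is absolutely continuous, with metric speed $|p'|\in L^1(t_0,t_1)$.
For $f\in C_c^\infty(E)$, Taylor's formula gives
$|f(y)-f(x)|\leq\Gamma(f)(x)^{1/2}\d(x,y)+C_f\d^2(x,y)$ on $\bar E^2$.
Integrating against optimal plans, we see that $t\mapsto\int f\,\rd p_t$ is absolutely continuous, with derivative at most $|p'|(t)(\int\Gamma(f)\rd p_t)^{1/2}$ in absolute value.
Therefore
\begin{equation}\label{eq:capacity}
\Big|\int f\,\rd(p_{t_1}-p_{t_0})\Big|\leq C\Big(\int_E\Gamma(f)\,\rd x\Big)^{1/2}
\end{equation}
with $C$ independent of $f$.

Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$.
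The functions $f_j=\prod_i\chi(j^{-1}\log\rho_i)$ belong to $C_c^\infty(E)$ and converge pointwise to $\mathbf 1_E$.
Lemma~\ref{lem:boundary} gives $\Gamma(\log\rho_i)\leq C/\rho_i$, so that
$$
\int_E\Gamma(f_j)\,\rd x\leq\frac C{j^2}\sum_i\int_{E\cap\{e^{-2j}\leq\rho_i\leq e^{-j}\}}\frac{\rd x}{\rho_i}\leq\frac Cj .
$$
Then \eqref{eq:capacity} forces $p_{t_1}(E)=p_{t_0}(E)$, a contradiction.
\end{proof}

\begin{rmk}\rm
For $n\geq3$ one could condition only on non-fixation, that is, on the survival of two alleles.
In the neutral model this is the Doob transform by $h=1-\sum x_i^2$, which satisfies $\L h=-2h$.
The resulting law is proportional to $e^{2t}hp_t$.
Its interior density is bounded, and its interior mass is positive and tends to zero, because $\lambda_0=n(n-1)>2$ in \eqref{eq:density} below.
By the same proof, it is not locally absolutely continuous.
This is why we condition on the survival of all alleles.
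\end{rmk}

\section{The Kimura process and its $Q$-process}
\label{sec:Q}

\subsection{A closed manifold above the state space}

We replace each $\rho_i$ by the squared norm of a vector in $\R^4$:
$$
Z=\big\{(x,z)\in\Omega\times(\R^4)^n:\ |z_i|^2=4\rho_i(x)\text{ for all }i\big\},
\qquad\hat g=g'+\sum_i|\rd z_i|^2 .
$$
Let $\Pi:Z\to\bar E$ be the projection $(x,z)\mapsto x$.
The group $G=SO(4)^n$ acts on the $z$ variables, and its orbits are the fibres of $\Pi$.
Functions and measures on $\bar E$ thus correspond to $G$-invariant functions and measures on $Z$, and we use the same letters for both.
For the simplex, $Z$ is the round sphere of radius $2$ in $\R^{4n}$.

\begin{lem}\label{lem:lift}
\begin{enumerate}[(i)]
\item $(Z,\hat g)$ is a smooth, closed, connected Riemannian manifold, on which $G$ acts by isometries.
The set $\Sigma=\Pi^{-1}(\partial E)$ is a finite union of closed submanifolds of codimension $4$.
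\item Let $J=(\rho_1\cdots\rho_n/\Theta)^{3/2}$, a smooth positive function on $\bar E$.
The volume of $Z$ projects to a multiple of $J\Theta\,\rd x$.
For $f\in C^\infty(E)$, the gradient $\D$ and the Laplacian of $Z$ satisfy
$$
|\D f|^2=\Gamma(f),\qquad\Delta_Zf=(J\Theta)^{-1}\dive(J\Theta\,\theta\nabla f).
$$
\item The distance $\d(x,y)$ between the fibres of $x$ and $y$ extends the Riemannian distance of $(E,g)$ to $\bar E$.
For $p\in[1,\infty]$, the distance $\W_p$ between two measures on $\bar E$ equals that between their invariant lifts.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The forms $2z_i\cdot\rd z_i-4\rd\rho_i$ are independent by Assumption~\ref{ass:geom}(i), so $Z$ is a manifold.
It is compact and connected, because $\bar E$ and the fibres are.
A vector $(\xi,\zeta)$ is tangent to $Z$ at $(x,z)$ when $z_i\cdot\zeta_i=2\rd\rho_i(\xi)$ for all $i$.
This implies $\xi\in T_x$, and $|\zeta_i|^2\geq\rd\rho_i(\xi)^2/\rho_i$ for $i\notin I(x)$.
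So $\hat g$ is positive definite by Assumption~\ref{ass:geom}(ii).
Where $z_i=0$ the component $\zeta_i$ is unconstrained, hence $\{z_i=0\}$ has codimension $4$.

(ii) Over $E$ write $z_i=2\sqrt{\rho_i}\,\omega_i$ with $\omega_i\in\mathbb S^3$.
Then
\begin{equation}\label{eq:warped}
\hat g=g+\sum_i4\rho_i\,|\rd\omega_i|^2 .
\end{equation}
The volume density is a multiple of $\Theta^{-1/2}\prod\rho_i^{3/2}=J\Theta$, and the formulas follow.

(iii) By \eqref{eq:warped}, curves in $E$ lift with the same length, and $\Pi$ does not increase the length of curves in $Z\setminus\Sigma$.
Removing $\Sigma$ does not change distances, because of its codimension.
This proves the first claim.
The second is a general property of quotients, cf.\ \cite{LV}.
One inequality holds because $\Pi$ is $1$-Lipschitz.
For the other, choose measurably a closest pair of points above each $(x,y)$, move both by the same Haar-distributed element of $G$, and integrate against a transport plan on $\bar E^2$.
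\end{proof}

We denote by $\A$ the space of smooth invariant functions on $Z$.
It contains $C^\infty(\bar E)$.
We also write $\Gamma(f,h)=\langle\D f,\D h\rangle$ for functions on $Z$ that are not invariant.

\subsection{Conditioned dynamics}

Expanding \eqref{eq:L} and using Lemma~\ref{lem:lift}(ii), we find for $f\in\A$
\begin{equation}\label{eq:conj}
\frac{\L(\Theta f)}\Theta=\Delta_Zf+(F-\nabla\log J)\cdot\theta\nabla f+cf,
\qquad c=\dive(\theta\nabla\log\Theta)+F\cdot\theta\nabla\log\Theta .
\end{equation}
By Lemma~\ref{lem:boundary}, $c$ is smooth on $\bar E$.
The first-order term is given by the vector field on $Z$ dual to the pull-back of the smooth $1$-form $(F-\nabla\log J)\cdot\rd x$.
So the right-hand side of \eqref{eq:conj} is a smooth elliptic operator on $Z$ commuting with $G$.

By the Krein-Rutman theorem this operator has a smooth positive eigenfunction $\phi$, unique up to a factor.
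Uniqueness gives $\phi\in\A$.
Thus
$$
\eta=\Theta\phi\qquad\text{satisfies}\qquad\L\eta=-\lambda_0\eta,
$$
and $\lambda_0>0$ by the strong maximum principle at an interior maximum of $\eta$.
The conditioned generator is
\begin{equation}\label{eq:tL}
\tL f=\frac{\L(\eta f)}\eta+\lambda_0f=\Delta_Zf+\Big(F+\nabla\log\frac{\phi^2}J\Big)\cdot\theta\nabla f .
\end{equation}
It extends in the same way to a smooth elliptic operator on $Z$.
Let $\tP_t$ be its semigroup.
By the standard theory on closed manifolds, $\tP_t$ has a unique stationary probability $\pi$, which is $G$-invariant and has a smooth positive density on $Z$.
The kernel of $\tP_t$ with respect to $\pi$ is smooth, positive, and converges uniformly to $1$ as $t\to\infty$.
Averaging this kernel over $G$ gives a function $k_t(x,y)$ on $\bar E^2$, which represents $\tP_t$ on invariant functions.
We set
$$
\S_tq=\Big(\int k_t(x,\cdot)\,q(\rd x)\Big)\pi,\qquad q\in\P(\bar E).
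$$
This is a semigroup, and $\S_tq\to q$ narrowly as $t\to0$.
For $t>0$ the density of $\S_tq$ belongs to
$$
\A_+=\Big\{\sigma\in\A:\ \sigma>0,\ \int\sigma\,\rd\pi=1\Big\}.
$$
We write $\QQ_q$ for the law of the projected diffusion started from $q$.

\begin{theo}\label{theo:Q}
Let $q_0=\eta p_0/\int\eta\,\rd p_0$.
For every event $A$ depending on the path up to time $t$,
$$
\lim_{T\to\infty}\PP_{p_0}(A\mid T<\tau)=\QQ_{q_0}(A).
$$
The law of this $Q$-process at time $t$ is $q_t=\eta p_t/\int\eta\,\rd p_t=\S_tq_0$.
Moreover $p_t|_E$ has a positive Lebesgue density, bounded locally uniformly in $t>0$, and $p_t(E)$ is strictly decreasing for $t>0$.
\end{theo}
\begin{proof}
The set $\Sigma$ has codimension $4$ and is therefore polar.
So under $\QQ_x$, $x\in E$, the process never leaves $E$.
Let $\tau_j\uparrow\tau$ be the exit times from an exhaustion of $E$ by compact sets.
By Girsanov's theorem, the martingale $e^{\lambda_0t}\eta(X_t)/\eta(x)$, stopped at $\tau_j$, turns the stopped $\L$-diffusion into the stopped $\tL$-diffusion.
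Monotone convergence in $j$ gives
\begin{equation}\label{eq:Doob}
\PP_x(A\cap\{t<\tau\})=e^{-\lambda_0t}\eta(x)\,\mathbb E_{\QQ_x}\big[\mathbf 1_A/\eta(X_t)\big].
\end{equation}
In particular
\begin{equation}\label{eq:density}
p_t|_E(\rd y)=e^{-\lambda_0t}\Big(\int\eta(x)k_t(x,y)\,p_0(\rd x)\Big)\frac{\pi(\rd y)}{\eta(y)} .
\end{equation}
By Lemma~\ref{lem:lift}(ii), $\pi/\eta$ has a Lebesgue density bounded above and below.
This proves the claims on the density and the formula for $q_t$.

It also shows that $\eta^{-1}\in L^1(\pi)$, so $\tP_{T-t}\eta^{-1}\to\int\eta^{-1}\rd\pi$ uniformly as $T\to\infty$.
By \eqref{eq:Doob} at time $T$ and the Markov property, $\PP_{p_0}(A\cap\{T<\tau\})$ equals
$$
e^{-\lambda_0T}\Big(\int\eta\,\rd p_0\Big)\,\mathbb E_{\QQ_{q_0}}\big[\mathbf 1_A\,(\tP_{T-t}\eta^{-1})(X_t)\big].
$$
The limit of the conditional probabilities follows.

Finally, for $h>0$, \eqref{eq:Doob} gives $\PP_y(h<\tau)\leq C_h\eta(y)$, which is less than $1$ near $\partial E$.
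Hence $p_t(E)-p_{t+h}(E)=\int_E\PP_y(\tau\leq h)\,p_t(\rd y)>0$.
\end{proof}

In dimension one, $q_t$ is therefore the curve studied in \cite{CM}.
If $F=-\nabla U$, then \eqref{eq:tL} is a weighted Laplacian on $Z$.
In that case $\tL$ is symmetric in $L^2(\pi)$, $\S_t(\sigma\pi)=(\tP_t\sigma)\pi$, and
\begin{equation}\label{eq:W}
\pi\propto\eta^2e^{-U}\Theta^{-1}\rd x=e^{-W}\Vol_g,\qquad W=U-2\log\eta+\tfrac12\log\Theta .
\end{equation}

\section{Metric setting}
\label{sec:metric}

Let $\mathcal E:\P(\bar E)\to(-\infty,\infty]$ be proper and lower semicontinuous, and let $\mu\in\R$.
The curves $t\mapsto\S_tq$ are continuous at $t=0$.
They are locally Lipschitz for $t>0$, by \eqref{eq:BB} below.
Following \cite{AGS}, we say that $\S$ is the \emph{$\EVI_\mu$ flow} of $\mathcal E$ if
\begin{equation}\label{eq:EVI}
\frac12\frac{\rd}{\rd t}\W^2(\S_tq,r)+\frac\mu2\W^2(\S_tq,r)+\mathcal E(\S_tq)\leq\mathcal E(r)
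\qquad\text{for a.e. }t>0,
\end{equation}
for all $q$ and all $r$ with $\mathcal E(r)<\infty$.
Solutions of \eqref{eq:EVI} are unique and contract at rate $\mu$.

The entropy is $\H(\sigma\pi)=\int\sigma\log\sigma\,\rd\pi$.
The Fisher information is $\I(\sigma\pi)=4\int_E\Gamma(\sqrt\sigma)\,\rd\pi$ when $\sqrt\sigma\in H^1_{\rm loc}(E)$.
Both are $+\infty$ otherwise.
We recall that $\H$ is lower semicontinuous and nonincreasing along $\S_t$.

\subsection{Two descriptions of the Wasserstein distance}

For $\sigma\in\A_+$ and $u\in\A$ with $\int u\,\rd\pi=0$, let
\begin{equation}\label{eq:norm}
\|u\|_\sigma^2=\sup_{\psi\in C^\infty(Z)}\Big\{2\int\psi u\,\rd\pi-\int\Gamma(\psi)\sigma\,\rd\pi\Big\}.
\end{equation}
The supremum is attained at the mean-zero solution $\psi$ of the elliptic equation
\begin{equation}\label{eq:EL}
\int\Gamma(\chi,\psi)\sigma\,\rd\pi=\int\chi u\,\rd\pi\qquad\text{for all }\chi\in C^\infty(Z).
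\end{equation}
This solution is unique, so it lies in $\A$, and it depends smoothly on $(\sigma,u)$.
We call it the potential of $u$.
We have $\|u\|^2_\sigma=\int\Gamma(\psi)\sigma\,\rd\pi$, and the associated scalar product is $\langle u',u\rangle_\sigma=\int u'\psi\,\rd\pi$.

The Benamou-Brenier formula takes the form
\begin{equation}\label{eq:BB}
\W^2(\sigma_0\pi,\sigma_1\pi)=\inf\int_0^1\|\partial_s\sigma_s\|^2_{\sigma_s}\,\rd s,\qquad\sigma_0,\sigma_1\in\A_+,
\end{equation}
where the infimum runs over smooth, or equivalently $C^1$, curves in $\A_+$.
Indeed, on any closed connected manifold this holds with curves of smooth positive densities \cite[Section 4]{OW}.
The expression \eqref{eq:norm} is jointly convex in $(\sigma,u)$, so averaging a curve over $G$ does not increase its action.
Lemma~\ref{lem:lift}(iii) then gives \eqref{eq:BB}.

The second description is Kuwada's duality \cite[Theorem 2.2]{Kuwada}.
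Let $K$ be a Markov kernel with continuous density on a closed Riemannian manifold, and let $p,p'\in[1,\infty]$ be conjugate exponents.
Then $K$ acts on measures as a $C$-Lipschitz map for $\W_p$ if and only if $|\D Kf|(z)\leq C\|\D f\|_{L^{p'}(K(z,\cdot))}$ for all $z$ and all Lipschitz $f$.
(For $p=1$, the right-hand side is $C$ times the Lipschitz constant of $f$.)

We apply this on $Z$ to $K_t(z,\rd z')=k_t(\Pi z,\Pi z')\pi(\rd z')$.
This kernel sends a measure $\nu$ to the lift of $\S_t\Pi_\#\nu$, so it has the same Lipschitz constant as $\S_t$.
Hence
\begin{equation}\label{eq:Kuwada}
\ell_p(t):=\sup_{q\neq r}\frac{\W_p(\S_tq,\S_tr)}{\W_p(q,r)}
=\sup_{f,\,z}\frac{|\D K_tf|(z)}{\|\D f\|_{L^{p'}(K_t(z,\cdot))}},
\end{equation}
where $f$ ranges over nonconstant Lipschitz functions on $Z$.

\subsection{Convexity improves along the flow}

In this subsection $F=-\nabla U$.
With $W$ as in \eqref{eq:W}, define
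\begin{equation}\label{eq:lambda}
\lambda=\inf\big\{(\Ric_g+\Hess_gW)_x(\xi,\xi):\ x\in E,\ g_x(\xi,\xi)=1\big\}.
\end{equation}
For $d=1$ this is the constant $\min\sqrt\theta(\sqrt\theta\,W')'$ of \cite{CM}.
Let $\gamma>0$ be the first nonzero eigenvalue of $-\tL$ on $L^2(\bar E,\pi)$, that is, on invariant functions.
By \eqref{eq:Doob}, $\gamma=\lambda_1-\lambda_0$ is the gap between the first two eigenvalues of the killed process.
Finally, let $\Gamma_2(f)=\frac12\tL\Gamma(f)-\Gamma(f,\tL f)$.

\begin{prop}\label{prop:convex}
We have $-\infty<\lambda<\gamma$.
For all $\sigma\in\A_+$ and $\psi\in\A$,
\begin{equation}\label{eq:convex}
\int\Gamma_2(\psi)\sigma\,\rd\pi\geq\Big(\lambda+(\gamma-\lambda)\frac{\min\sigma}{\max\sigma}\Big)\int\Gamma(\psi)\sigma\,\rd\pi .
\end{equation}
\end{prop}
In Otto's calculus, the left-hand side is the Hessian of $\H$ at $\sigma\pi$ in the direction $\D\psi$.
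\begin{proof}
On $(E,g)$ the operator $\tL$ is the Laplacian with weight $e^{-W}$, so Bochner's formula reads
\begin{equation}\label{eq:Bochner}
\Gamma_2(\psi)=|\Hess_g\psi|^2+(\Ric_g+\Hess_gW)(\theta\nabla\psi,\theta\nabla\psi).
\end{equation}
On the compact manifold $Z$, Bochner's formula gives $\Gamma_2\geq K\Gamma$ for some $K\in\R$.
Applying this to $\psi\in C_c^\infty(E)$ with prescribed gradient and vanishing $g$-Hessian at a given point, we get $\lambda\geq K$.
By \eqref{eq:Bochner} and continuity, $\Gamma_2(\psi)-\lambda\Gamma(\psi)\geq0$ on $Z$ for every $\psi\in\A$.

Integration by parts and the spectral theorem give
\begin{equation}\label{eq:intG2}
\int\Gamma_2(\psi)\,\rd\pi=\int(\tL\psi)^2\rd\pi\geq\gamma\int\Gamma(\psi)\,\rd\pi,
\end{equation}
with equality for an eigenfunction $\varphi\in\A$ of eigenvalue $\gamma$.
Hence
$$
(\gamma-\lambda)\int\Gamma(\varphi)\,\rd\pi\geq\int_E|\Hess_g\varphi|^2\rd\pi .
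$$
If the right-hand side were zero, $\Gamma(\varphi)$ would be constant on $E$, hence on $Z$.
It vanishes at a maximum of $\varphi$ on $Z$, so $\varphi$ would be constant.
Therefore $\gamma>\lambda$.

Since $\Gamma_2(\psi)-\lambda\Gamma(\psi)$ is nonnegative, we can now use \eqref{eq:intG2} to write
\begin{align*}
\int\big(\Gamma_2(\psi)-\lambda\Gamma(\psi)\big)\sigma\,\rd\pi
&\geq(\min\sigma)\int\big(\Gamma_2(\psi)-\lambda\Gamma(\psi)\big)\rd\pi\\
&\geq(\min\sigma)(\gamma-\lambda)\int\Gamma(\psi)\,\rd\pi
\geq(\gamma-\lambda)\frac{\min\sigma}{\max\sigma}\int\Gamma(\psi)\sigma\,\rd\pi .\qedhere
\end{align*}
\end{proof}

Along the flow, the ratio in \eqref{eq:convex} is bounded below independently of the initial datum.
Set
\begin{equation}\label{eq:Lambda}
m(t)=\min_{x,y,y'\in\bar E}\frac{k_t(x,y)}{k_t(x,y')},\qquad
\Lambda(t)=\lambda t+(\gamma-\lambda)\int_0^tm(s)\,\rd s .
\end{equation}
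The function $m$ is continuous on $(0,\infty)$, with values in $(0,1]$.
The density $\sigma$ of any $\S_tq$ satisfies $\min\sigma/\max\sigma\geq m(t)$.

Let $(\varphi_j)$ be an orthonormal basis of the $\gamma$-eigenspace, and let $\gamma_2>\gamma$ be the next eigenvalue.
The spectral expansion and elliptic estimates on $Z$ give
\begin{equation}\label{eq:expansion}
k_t(x,y)=1+e^{-\gamma t}\sum_j\varphi_j(x)\varphi_j(y)+R_t(x,y),\qquad
\|R_t\|_{C^1(Z\times Z)}\leq Ce^{-\gamma_2t}\quad(t\geq1).
\end{equation}
So $1-m(t)=\mathcal O(e^{-\gamma t})$, the constant $C_*=\exp\big((\gamma-\lambda)\int_0^\infty(1-m)\big)$ is finite, and
\begin{equation}\label{eq:Lambdabounds}
\Lambda(t)>\lambda t,\qquad e^{-\gamma t}\leq e^{-\Lambda(t)}\leq C_*e^{-\gamma t}\qquad\text{for all }t>0.
\end{equation}

\begin{prop}\label{prop:tangent}
For $\sigma\in\A_+$ and $u\in\A$ with mean zero,
$\|\tP_tu\|_{\tP_t\sigma}\leq e^{-\Lambda(t)}\|u\|_\sigma$ for all $t\geq0$.
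\end{prop}
\begin{proof}
We follow the computation of \cite{OW}.
Let $\sigma_t=\tP_t\sigma$ and $u_t=\tP_tu$, and let $\psi_t$ be the corresponding potential.
Since $\psi_t$ is the maximizer in \eqref{eq:norm}, its variation does not contribute to the derivative, and
$$
\frac{\rd}{\rd t}\|u_t\|^2_{\sigma_t}
=2\int(\tL\psi_t)u_t\,\rd\pi-\int\tL\Gamma(\psi_t)\,\sigma_t\,\rd\pi
=-2\int\Gamma_2(\psi_t)\sigma_t\,\rd\pi .
$$
Here we used the symmetry of $\tL$, and then \eqref{eq:EL} with $\chi=\tL\psi_t$.
By \eqref{eq:convex} the right-hand side is at most $-2\Lambda'(t)\|u_t\|_{\sigma_t}^2$.
Gr\"onwall's lemma concludes.
\end{proof}

\section{The conditioned gradient flow}
\label{sec:GF}

\subsection{Potential selection}

We can now state the main result.

\begin{theo}\label{theo:main}
Let $F=-\nabla U$ with $U\in C^\infty(\bar E)$, and let $\lambda<\gamma$ and $\Lambda$ be given by \eqref{eq:lambda} and \eqref{eq:Lambda}.
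\begin{enumerate}
\item
The semigroup $\S$, which gives the law of the $Q$-process, is the $\EVI_\lambda$ flow of $\H$ on all of $\P(\bar E)$.
More precisely, if $t>0$ and $\H(r)<\infty$, then
\begin{equation}\label{eq:improvedEVI}
\W^2(\S_tq,r)+2t\big(\H(\S_tq)-\H(r)\big)\leq\frac{t}{\int_0^te^{2\Lambda(s)}\rd s}\,\W^2(q,r).
\end{equation}
\item
For all $q,r\in\P(\bar E)$ and $t\geq0$,
\begin{align}
\W(\S_tq,\S_tr)&\leq e^{-\Lambda(t)}\W(q,r)\leq C_*e^{-\gamma t}\,\W(q,r),\label{eq:contraction}\\
\tfrac12\|\S_tq-\pi\|_{\rm TV}^2\leq\H(\S_tq)&\leq e^{-2\Lambda(t)}\H(q)\leq C_*^2e^{-2\gamma t}\,\H(q).\label{eq:entropy}
\end{align}
\item
Whatever the sign of $\lambda$, the logarithmic Sobolev inequality
$$
\H(q)\leq\frac1{2\alpha}\I(q)\qquad\text{holds with}\qquad
\alpha=\Big(2\int_0^\infty e^{-2\Lambda(t)}\rd t\Big)^{-1}>\max(\lambda,0).
$$
\item
Both exponents are optimal.
If $\W(\S_tq,\S_tr)\leq e^{-\mu t}\W(q,r)$ for all $q,r,t$, and in particular if $\S$ is an $\EVI_\mu$ flow, then $\mu\leq\lambda$.
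In the last bounds of \eqref{eq:contraction} and \eqref{eq:entropy}, $\gamma$ cannot be increased, whatever the prefactor.
\end{enumerate}
\end{theo}

By \cite{DS}, item 1 implies that $\H$ is $\lambda$-convex along every $\W$-geodesic.

\begin{proof}
In items 1 and 2 it suffices to treat measures with densities in $\A_+$.
In general, replace $q,r$ by $\S_\varepsilon q,\S_\varepsilon r$ and let $\varepsilon\to0$, using the lower semicontinuity of $\H$ and its monotonicity along $\S$.

\emph{Step 1: contraction.}
Let $(\sigma_s)$ be a smooth curve in $\A_+$ from $r$ to $q$.
Then $(\tP_t\sigma_s)$ joins $\S_tr$ to $\S_tq$.
By Proposition~\ref{prop:tangent}, its action is at most $e^{-2\Lambda(t)}$ times that of $(\sigma_s)$.
So \eqref{eq:contraction} follows from \eqref{eq:BB} and \eqref{eq:Lambdabounds}.

\emph{Step 2: the variational inequality.}
As in \cite{DS,AGS15}, we take a $C^1$ curve $(\sigma_s)$ from $r$ to $q$ and consider $\tilde\sigma_s=\tP_{st}\sigma_s$, which joins $r$ to $\S_tq$.
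We have
$$
\tP_{st}\partial_s\sigma_s=\partial_s\tilde\sigma_s-t\tL\tilde\sigma_s .
$$
By \eqref{eq:EL}, the potential of $-\tL\sigma$ at $\sigma$ is $\log\sigma$, up to a constant.
Hence $\langle\partial_s\tilde\sigma_s,-\tL\tilde\sigma_s\rangle_{\tilde\sigma_s}=\frac{\rd}{\rd s}\H(\tilde\sigma_s\pi)$.
Expanding the square and applying Proposition~\ref{prop:tangent}, we get
$$
\|\partial_s\tilde\sigma_s\|^2_{\tilde\sigma_s}+2t\frac{\rd}{\rd s}\H(\tilde\sigma_s\pi)
\leq\|\tP_{st}\partial_s\sigma_s\|^2_{\tilde\sigma_s}
\leq\frac{\|\partial_s\sigma_s\|^2_{\sigma_s}}{w(s)},\qquad w(s)=e^{2\Lambda(st)}.
$$
After integration in $s$, the left-hand side of \eqref{eq:improvedEVI} is at most $\int_0^1w^{-1}\|\partial_s\sigma_s\|^2_{\sigma_s}\rd s$.

It remains to choose the curve.
Start from one whose action is at most $\W^2(q,r)+\varepsilon$.
Let $v(s)=(\|\partial_s\sigma_s\|_{\sigma_s}^2+\varepsilon)^{1/2}$ and $l=\int_0^1v$, so that $l^2\leq\W^2(q,r)+2\varepsilon$.
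Reparametrize the curve by the $C^1$ diffeomorphism $\vartheta$ of $[0,1]$ such that $v(\vartheta)\vartheta'=lw/\int_0^1w$.
The weighted action of the new curve is at most $l^2/\int_0^1w$.
Letting $\varepsilon\to0$ proves \eqref{eq:improvedEVI}.

Since $\Lambda(s)\geq\lambda s$, the factor on the right of \eqref{eq:improvedEVI} is at most $1-\lambda t+\mathcal O(t^2)$.
Apply \eqref{eq:improvedEVI} to $\S_tq$ over a time $h$, divide by $2h$, and let $h\downarrow0$.
This gives \eqref{eq:EVI} with $\mu=\lambda$ and $\mathcal E=\H$.

\emph{Step 3: entropy and Fisher information.}
For $q=\sigma\pi$ with $\sigma\in\A_+$ we have $\I(q)=\|\tL\sigma\|_\sigma^2$.
Proposition~\ref{prop:tangent} with $u=\tL\sigma$ gives
\begin{equation}\label{eq:Fisher}
\I(\S_tq)\leq e^{-2\Lambda(t)}\I(q).
\end{equation}
Moreover $\frac{\rd}{\rd t}\H(\S_tq)=-\I(\S_tq)$ and $\H(\S_tq)\to0$, so $\H(q)=\int_0^\infty\I(\S_sq)\,\rd s$.
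Applying \eqref{eq:Fisher} to $\S_sq$ and integrating in $s$ yields the entropy decay in \eqref{eq:entropy}.
The first inequality there is Pinsker's.

Integrating \eqref{eq:Fisher} in $t$ yields item 3 for $\sigma\in\A_+$, and $\alpha>\max(\lambda,0)$ by \eqref{eq:Lambdabounds}.
If we only know that $\I(q)<\infty$, then $\sqrt\sigma\in H^1(Z\setminus\Sigma)=H^1(Z)$, because $\Sigma$ has codimension $4$.
The positive functions $\tP_\varepsilon\sqrt\sigma\in\A$ converge to $\sqrt\sigma$ in $H^1(Z)$.
We apply the inequality to their normalized squares and conclude by lower semicontinuity.

\emph{Step 4: optimality.}
If $\ell_2(t)\leq e^{-\mu t}$ for all $t$, then \eqref{eq:Kuwada} gives $\Gamma(\tP_tf)\leq e^{-2\mu t}\tP_t\Gamma(f)$ for $f\in C_c^\infty(E)$.
Differentiating at $t=0$ gives $\Gamma_2(f)\geq\mu\Gamma(f)$.
As in Proposition~\ref{prop:convex}, \eqref{eq:Bochner} then implies $\mu\leq\lambda$.

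Finally, take $q=(1+\varepsilon\varphi_1)\pi$ with $\varepsilon>0$ small.
Then $\int\varphi_1\,\rd(\S_tq-\pi)=\varepsilon e^{-\gamma t}$.
Since $\varphi_1$ is Lipschitz and bounded, both $\W(\S_tq,\pi)$ and $\|\S_tq-\pi\|_{\rm TV}$ are at least $ce^{-\gamma t}$ for some $c>0$.
\end{proof}

We next determine the asymptotic prefactor, for every $p$.
Let $\Phi f=\sum_j\varphi_j\int\varphi_jf\,\rd\pi$ be the projection on the $\gamma$-eigenspace, and let
$$
\kappa_p=\sup_f\frac{\|\D\Phi f\|_\infty}{\|\D f\|_{L^{p'}(\pi)}},
$$
where $f$ ranges over nonconstant Lipschitz functions on $Z$.
By averaging over $G$, one may restrict to functions on $\bar E$.

\begin{theo}\label{theo:exact}
Let $F=-\nabla U$ and $\delta=\min(\gamma,\gamma_2-\gamma)$.
There is a constant $C$ such that, for all $p\in[1,\infty]$ and $t>0$,
$$
e^{-\gamma t}\leq\ell_p(t)\leq Ce^{-\gamma t},\qquad
\big|e^{\gamma t}\ell_p(t)-\kappa_p\big|\leq Ce^{-\delta t}.
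$$
For $p=2$ we have
\begin{equation}\label{eq:kappa2}
\kappa_2^2=\max_{\tL\varphi=-\gamma\varphi,\ \varphi\in\A\setminus\{0\}}\frac{\max\Gamma(\varphi)}{\int\Gamma(\varphi)\,\rd\pi}>1 .
\end{equation}
\end{theo}
\begin{proof}
For the lower bound, take $f=\varphi_1$ in \eqref{eq:Kuwada}, and let $z$ be a maximum point of $|\D\varphi_1|$.

For $t\leq1$, the bound $\Gamma_2\geq K\Gamma$ on $Z$ gives the classical estimate $|\D\tP_tf|\leq e^{-Kt}\tP_t|\D f|$ \cite{BGL}.
Averaging over $G$ gives the same estimate for $K_t$, so $\ell_p(t)\leq e^{-Kt}$.

Let now $t\geq1$.
The $L^1$ Poincar\'e inequality on $Z$ gives
\begin{equation}\label{eq:Poincare}
\Big\|f-\int f\,\rd\pi\Big\|_{L^1(\pi)}\leq C\|\D f\|_{L^1(\pi)}\leq C\|\D f\|_{L^{p'}(\pi)} .
\end{equation}
In particular $\kappa_p$ is bounded uniformly in $p$.
The remainder in \eqref{eq:expansion} has mean zero in $y$, so \eqref{eq:Poincare} yields
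$$
\|e^{\gamma t}\D K_tf-\D\Phi f\|_\infty\leq Ce^{-(\gamma_2-\gamma)t}\|\D f\|_{L^{p'}(\pi)} .
$$
Moreover $m(t)\leq k_t\leq1/m(t)$.
So the denominator in \eqref{eq:Kuwada} is within a factor $m(t)^{\pm1}=1+\mathcal O(e^{-\gamma t})$ of $\|\D f\|_{L^{p'}(\pi)}$.
Taking the supremum over $f$ and $z$ proves the asymptotics and the upper bound.

The formula \eqref{eq:kappa2} follows from $\|\D\Phi f\|_{L^2(\pi)}\leq\|\D f\|_{L^2(\pi)}$, with equality on the eigenspace.
The inequality is strict because $\Gamma(\varphi)$ is not constant, as we saw in Proposition~\ref{prop:convex}.
\end{proof}

\subsection{General selection}

For arbitrary $F$, let $N(t)$ be the norm of $f\mapsto\tP_tf-\int f\,\rd\pi$ on $L^2(\bar E,\pi)$.
It decays exponentially, because $k_t\to1$ uniformly.
The link between gradient structures and reversibility is well known in other settings \cite{ADPZ,Dietert}.
In the next statement the functional is not assumed to have any regularity beyond lower semicontinuity.

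\begin{theo}\label{theo:nonpot}
Let $F\in C^\infty(\bar E;\R^d)$.
\begin{enumerate}
\item $\S$ is the $\EVI_\mu$ flow of some functional, for some $\mu\in\R$, if and only if $F=-\nabla U$ for some $U\in C^\infty(\bar E)$.
\item In all cases, $C^{-1}N(t+1)\leq\ell_p(t)\leq CN(t-2)$ for $t\geq2$ and $p\in[1,\infty]$.
\end{enumerate}
\end{theo}
\begin{proof}
1. Sufficiency is Theorem~\ref{theo:main}.
Conversely, assume \eqref{eq:EVI}, with $\mu\leq0$ without loss of generality.
Let $\varpi$ be the density of $\pi$ with respect to the volume of $Z$.
Write $\tL=L_0+a$, where $L_0=\Delta_Z+\Gamma(\log\varpi,\cdot)$ is symmetric in $L^2(\pi)$.
On $\A$,
$$
au=\Big(F+\nabla\log\frac{\phi^2}{J\varpi}\Big)\cdot\theta\nabla u .
$$
Since $\pi$ is stationary, $a$ is antisymmetric in $L^2(\pi)$, and densities evolve by $\partial_t\sigma=B\sigma$ with $B=L_0-a$.
It suffices to prove that $a=0$ on $\A$.
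Then $F=-\nabla U$ in $E$, and $U$ is smooth on $\bar E$ because $F$ is.

Let $q=\sigma\pi$ with $\sigma\in\A_+$, and let $\mathcal E(r)<\infty$.
Let $\psi$ be a Kantorovich potential from $q$ to $r$ on $Z$, for the cost $\frac12\d^2$.
By duality, $\frac12\W^2(\S_hq,r)-\frac12\W^2(q,r)\geq\int\psi\,\rd(\S_hq-q)$.
Integrate \eqref{eq:EVI} over $(0,h)$, divide by $h$, and let $h\to0$.
By lower semicontinuity,
\begin{equation}\label{eq:subgradient}
\int\psi\,B\sigma\,\rd\pi+\frac\mu2\W^2(q,r)+\mathcal E(q)\leq\mathcal E(r).
\end{equation}
In particular $\mathcal E$ is finite at every measure with density in $\A_+$.

We now linearize at $\pi$.
Take $q=(1+\varepsilon u)\pi$ and $r=(1+\varepsilon u')\pi$, where $u,u'\in\A$ have mean zero.
Using the linear interpolation in \eqref{eq:BB}, we get $\W^2(q,r)\leq\varepsilon^2(1+\mathcal O(\varepsilon))\|u-u'\|_1^2$, where the subscript refers to $\sigma\equiv1$.
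By McCann's theorem \cite{McCann}, $\exp(-\D\psi)$ is the optimal map and $\|\D\psi\|_{L^2(q)}=\W(q,r)$.
So $\psi/\varepsilon$, normalized to have mean zero, is bounded in $H^1(Z)$.
For $f\in C^\infty(Z)$, Taylor's formula gives
$$
\varepsilon\int f(u'-u)\,\rd\pi=-\int\Gamma(f,\psi)\,\rd q+\mathcal O(\varepsilon^2).
$$
Hence $\psi/\varepsilon$ converges weakly to the potential of $u-u'$ at $\sigma\equiv1$.
It follows that $\varepsilon^{-2}\int\psi B\sigma\,\rd\pi\to\langle u-u',Bu\rangle_1$.

Sum \eqref{eq:subgradient} along a cycle $u_0,u_1,\dots,u_M=u_0$.
The values of $\mathcal E$ cancel, and in the limit $\varepsilon\to0$ we obtain
$$
\sum_{i=0}^{M-1}\langle u_i-u_{i+1},Bu_i\rangle_1\leq\frac{|\mu|}2\sum_{i=0}^{M-1}\|u_i-u_{i+1}\|_1^2 .
$$
Choose $u_i=u\cos s_i+v\sin s_i$, with $s_i$ equally spaced around the circle, and let $M\to\infty$.
The right-hand side tends to $0$, and we get $\langle u,Bv\rangle_1\leq\langle v,Bu\rangle_1$.
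Exchanging $u$ and $v$ gives equality.
Since $\langle u,L_0v\rangle_1=-\int uv\,\rd\pi$ is symmetric, we deduce $\langle u,av\rangle_1=\langle v,au\rangle_1$.

Let $u,v\in\A$ be eigenfunctions of $-L_0$ with eigenvalues $\nu_u,\nu_v>0$.
Their potentials are $u/\nu_u$ and $v/\nu_v$, so
$$
\frac1{\nu_v}\int v\,au\,\rd\pi=\frac1{\nu_u}\int u\,av\,\rd\pi=-\frac1{\nu_u}\int v\,au\,\rd\pi .
$$
Thus $au\in\A$ is orthogonal to every such $v$.
It is also orthogonal to constants, so $au=0$.
Eigenfunctions span a subspace of $\A$ that is dense in the $H^1$ norm, hence $a=0$ on $\A$.

2. Let $f$ be Lipschitz on $Z$ with mean zero, and write $K_tf=\tP_1\tP_{t-2}K_1f$.
Since $k_1$ is smooth, $K_1$ is bounded from $L^1$ to $L^2$, and $\D\tP_1$ is bounded from $L^2$ to $L^\infty$.
With \eqref{eq:Poincare} this gives $\|\D K_tf\|_\infty\leq CN(t-2)\|\D f\|_{L^{p'}(\pi)}$.
As $k_t\geq\min k_2>0$ for $t\geq2$, the upper bound follows from \eqref{eq:Kuwada}.

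Conversely, if $\|f\|_{L^2(\bar E,\pi)}\leq1$, then $\tP_1f$ is $C$-Lipschitz.
So the oscillation of $\tP_{t+1}f$ is at most $C\sup_{x,y}\W_1(\S_t\delta_x,\S_t\delta_y)\leq C'\ell_p(t)$.
\end{proof}

\subsection{Examples and discussion of the rates}

\paragraph{The neutral model.}
On the simplex with $F=0$, formula \eqref{eq:conj} gives $c=-n(n-1)$.
So $\eta=x_1\cdots x_n$, $\lambda_0=n(n-1)$, and $\pi$ is the Dirichlet law with parameters $(2,\dots,2)$.
We claim that
$$
\lambda=n+1,\qquad\gamma=2n,\qquad\kappa_2=\tfrac12\sqrt{2n+1}.
$$
For $n=2$ the first two values are those found in \cite{CM}.

In the variables $y_i=2\sqrt{x_i}$, $(E,g)$ is an orthant of the sphere of radius $2$.
Hence $\Ric_g=\frac{n-2}4g$ and $\Hess_gy_i=-\frac14y_ig$.
Up to a constant, $W=-3\sum\log y_i$.
For a unit tangent vector $\xi_i=x_iu_i$, that is, $\sum x_iu_i=0$ and $\sum x_iu_i^2=1$, we get
$$
(\Ric_g+\Hess_gW)(\xi,\xi)=\frac{n-2}4+\frac{3n}4+\frac34\sum_iu_i^2 .
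$$
A variance is at most a quarter of the squared range, so $\sum u_i^2\geq\frac12(\max u-\min u)^2\geq2$.
Equality is approached with $x_1=x_2\to\frac12$ and $u\propto(1,-1,0,\dots,0)$.
This gives $\lambda=n+1$.

The operator $\tL=\sum\theta_{ij}\partial^2_{ij}+\sum(2-2nx_i)\partial_i$ is triangular on polynomials, with eigenvalue $-k(k-1+2n)$ in degree $k$.
So $\gamma=2n$, with eigenfunctions $\varphi=\sum b_ix_i$, $\sum b_i=0$.
Here $\Gamma(\varphi)=\sum x_ib_i^2-(\sum x_ib_i)^2$ has mean $2|b|^2/(2n+1)$ under $\pi$.
Its maximum is $\frac14(\max b-\min b)^2\leq\frac12|b|^2$, with equality for $b=(1,-1,0,\dots,0)$.
The value of $\kappa_2$ follows from \eqref{eq:kappa2}.

\paragraph{Two alleles with constant selection.}
Let $\theta=x(1-x)$ and $U=\beta x$.
The function $u=e^{-U/2}\eta$ solves $\theta u''=(\beta^2\theta/4-\lambda_0)u$.
So $u/\theta$ is the ground state of $-\Delta_Z+\beta^2\theta/4$, with eigenvalue $\lambda_0-2$.
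By uniqueness, $u$ is symmetric about $x=\frac12$.
The mean of $\theta$ on $Z$ is $\frac15$, so a constant test function gives $\lambda_0\leq2+\beta^2/20$.
Since $W=\frac12\log\theta-2\log u$, evaluating \eqref{eq:lambda} at $x=\frac12$ yields
$$
\lambda\leq\theta W''(\tfrac12)=2\lambda_0-1-\frac{\beta^2}8\leq3-\frac{\beta^2}{40}.
$$
Thus $\lambda<0$ for $|\beta|\geq11$.
In this range the bound $e^{-\lambda t}$ of \cite[Theorem 6]{CM} grows exponentially, and the long-time part of that theorem does not apply.
Theorem~\ref{theo:main} still gives contraction at the optimal rate.

\paragraph{What is not settled.}
We do not identify the best logarithmic Sobolev constant.
It lies in $[\alpha,\gamma]$, and a classical expansion \cite{Rothaus} shows that it can be smaller than $\gamma$.
Indeed, for $q=(1+\varepsilon\varphi)\pi$ with $\tL\varphi=-\gamma\varphi$,
$$
\I(q)-2\gamma\H(q)=-\frac{\gamma\varepsilon^3}6\int\varphi^3\rd\pi+\mathcal O(\varepsilon^4),
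$$
and $\varphi=x_1-\frac1n$ has nonzero third moment in the neutral model with $n\geq3$.
So a prefactor is needed in the entropy decay at rate $2\gamma$ in general, just as it always is in \eqref{eq:contraction} by \eqref{eq:kappa2}.
We do not know whether the asymptotic prefactor $\kappa_2$ is valid at all times.
Models with mutation are not treated here.

\begin{thebibliography}{99}\small

\bibitem{ADPZ} S.~Adams, N.~Dirr, M.~A.~Peletier, J.~Zimmer, Large deviations and gradient flows, arXiv:1201.4601.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, G.~Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.

\bibitem{AGS15} L.~Ambrosio, N.~Gigli, G.~Savar\'e, Bakry-\'Emery curvature-dimension condition and Riemannian Ricci curvature bounds, \emph{Ann. Probab.} 43 (2015).

\bibitem{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

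\bibitem{BMRR} M.~Bormann, L.~Monsaingeon, D.~R.~M.~Renger, M.~von Renesse, A gradient flow that is none: heat flow with Wentzell boundary condition, arXiv:2506.22093.

\bibitem{CM} J.-B.~Casteras, L.~Monsaingeon, Hidden dissipation and convexity for Kimura equations, arXiv:2209.15361.

\bibitem{CFG} P.~Cattiaux, M.~Fathi, A.~Guillin, Self-improvement of the Bakry-Emery criterion for Poincar\'e inequalities and Wasserstein contraction using variable curvature bounds, arXiv:2002.09221.

\bibitem{CMRS} F.~Chalub, L.~Monsaingeon, A.~M.~Ribeiro, M.~O.~Souza, Gradient flow formulations of discrete and continuous evolutionary models: a unifying perspective, \emph{Acta Appl. Math.} 171 (2021).

\bibitem{CV} N.~Champagnat, D.~Villemonais, Exponential convergence to quasi-stationary distribution and $Q$-process, \emph{Probab. Theory Related Fields} 164 (2016).

\bibitem{DS} S.~Daneri, G.~Savar\'e, Eulerian calculus for the displacement convexity in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 40 (2008).

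\bibitem{Dietert} H.~Dietert, Characterisation of gradient flows on finite state Markov chains, arXiv:1405.2552.

\bibitem{EM} C.~L.~Epstein, R.~Mazzeo, \emph{Degenerate diffusion operators arising in population biology}, Princeton University Press, 2013.

\bibitem{EP} C.~L.~Epstein, C.~A.~Pop, Transition probabilities for degenerate diffusions arising in population genetics, \emph{Probab. Theory Related Fields} 173 (2019).

\bibitem{Kimura} M.~Kimura, Random genetic drift in multi-allelic locus, \emph{Evolution} 9 (1955).

\bibitem{Kuwada} K.~Kuwada, Duality on gradient estimates and Wasserstein controls, \emph{J. Funct. Anal.} 258 (2010).

\bibitem{LV} J.~Lott, C.~Villani, Ricci curvature for metric-measure spaces via optimal transport, \emph{Ann. of Math.} 169 (2009).

\bibitem{MI} K.~Maruyama, Y.~Itoh, Diffusion on a hypersphere: application to the Wright-Fisher model, arXiv:1508.03701.

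\bibitem{McCann} R.~J.~McCann, Polar factorization of maps on Riemannian manifolds, \emph{Geom. Funct. Anal.} 11 (2001).

\bibitem{MMU} A.~Mijatovi\'c, V.~Mramor, G.~Uribe Bravo, Projections of spherical Brownian motion, \emph{Electron. Commun. Probab.} 23 (2018).

\bibitem{Mon} P.~Monmarch\'e, Long-time $L^p$ Wasserstein contraction for diffusion processes without global dissipativity, arXiv:2603.00773.

\bibitem{Oc} W.~O\c{c}afrain, Convergence to quasi-stationarity through Poincar\'e inequalities and Bakry-\'Emery criteria, arXiv:2001.07794.

\bibitem{OW} F.~Otto, M.~Westdickenberg, Eulerian calculus for the contraction in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 37 (2005).

\bibitem{Rothaus} O.~S.~Rothaus, Diffusion on compact Riemannian manifolds and logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 42 (1981).

\bibitem{Stannat} W.~Stannat, On the validity of the log-Sobolev inequality for symmetric Fleming-Viot operators, \emph{Ann. Probab.} 28 (2000).

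\bibitem{Wang} F.-Y.~Wang, Exponential contraction in Wasserstein distances for diffusion semigroups with negative curvature, arXiv:1603.05749.

\end{thebibliography}

\end{document}
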